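# Optimal Degrees of Freedom of Large Wide-Band Multi-cell Multiple Access Channels With No CSIT

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the $K$-cell multiple access channel with inter-symbol interference and no channel state information at the transmitters (CSIT). Jeon, Lee, and Tandon gave an achievable sum degrees-of-freedom (DoF) for this channel. We achieve an explicit value $D^*$ that improves on theirs, and we prove a converse for arbitrary codes. When the interfering links have a common length, the sum-DoF lies between $D^*$ and $D^*+Ce^{-D^*/(2C)}$, where $C$ depends only on the largest desired-link length and the interfering-link length. The numbers of users and the desired-link lengths are arbitrary. In symmetric networks with longer desired than interfering links, the gap is therefore exponentially small in $K$. We also close the gap in several regimes. For example, with enough users and a length ratio $\beta\ge2$, the sum-DoF is exactly $(1-1/\beta)K$ for all large $K$, and for every $K\ge3$ if $\beta$ is an integer. This formula fails for $K=2$.

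## I. Introduction

The multi-cell multiple access channel (MAC) with inter-symbol interference (ISI) models a wide-band cellular uplink. Each base station (BS) hears its own users and those of all other cells through multi-tap filters. Orthogonal signaling handles the interference inside a cell, so the main obstacle at high power is inter-cell interference (ICI).

With perfect CSIT, interference alignment confines ICI to a subspace and makes the sum-DoF grow linearly with the number of cells [2], [3]. Alignment can also be built from known propagation delays [4], or, without CSIT, from differences in coherence patterns [5].

Lee [6] observed that ISI itself permits blind alignment when the desired links have more taps than the interfering links; see also [7]. Jeon, Lee, and Tandon [1] extended this idea from one user per cell to several. For link lengths $L_{\rm D}\ge 2L_{\rm I}$ and enough users, they achieve $(1-L_{\rm I}/L_{\rm D})K$ DoF.

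To our knowledge, no matching converse for these results is known, apart from cases that meet a perfect-CSIT bound. The desired and interfering links are not statistically equivalent, and one channel realization lasts for an arbitrarily long codeword. Aligned-image bounds [8], the usual tool under channel uncertainty, are sensitive to the coherence time [9].

In this paper, we determine the sum-DoF up to an error that decays exponentially in the sum-DoF itself. For $U$ users per cell and $\Delta=L_{\rm D}-L_{\rm I}\ge1$, the result is

$$
d_\Sigma=K\max_{m\in\{1,2,\dots\}}\frac{\min\{Um,\Delta\}}{\min\{Um,\Delta\}+m+L_{\rm I}-1}+O(e^{-cK}),\qquad c>0 .
$$

We also treat unequal cells, and we remove the error term in several regimes.

Our scheme rests on the delay-spread idea of [1], [6], with different burst lengths and a different packing. The converse uses entropy inequalities for sums, going back to Kaimanovich and Vershik [10], Ruzsa [11], and Tao [12], together with minimal polynomial bases [13]. Sumset methods were applied earlier to the DoF of channels known to the transmitters [14]–[16].

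*Notation:* $\mathcal P_m$ is the space of complex polynomials of degree less than $m$. The degree of a polynomial vector is the largest degree of its entries. We write $(x)^+=\max\{x,0\}$. "Almost every" refers to Lebesgue measure.

## II. System Model

Cell $k\in\mathcal K=\{1,\dots,K\}$ has one BS and $U_k$ users, all with a single antenna. We identify sequences with polynomials in the delay variable $z$. If $\mathbf x_i$ lists the inputs of cell $i$, then BS $k$ receives

$$
y_k=\sum_{i=1}^K(\mathbf h_i^k)^\top\mathbf x_i+Z_k,\qquad \mathbf h_i^k\in\mathcal P_{L_{k,i}}^{U_i},
$$

where $Z_k$ has independent $\mathcal{CN}(0,1)$ samples. The lengths $L_{k,k}$ are arbitrary, and $L_{\rm D}=\max_kL_{k,k}$. All interfering links have length $L_{\rm I}$, which we abbreviate to $L$.

The taps are independent, and each has an almost everywhere positive density. This includes Rayleigh and Rician fading with any power-delay profile. As in [1], the taps stay fixed during a transmission block. The transmitters know none of them, and each BS knows its own desired links.

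**Definition (Sum degrees of freedom):** Each user maps an independent uniform message of rate $R_{k,u}$ to an input of average energy at most $TP$. The block of $T$ slots includes a guard interval, so all noiseless outputs lie in $\mathcal P_T$. A tuple $(d_k)$ is *achievable* if there is a sequence of codes with $P\to\infty$ such that

$$
\frac{\sum_uR_{k,u}}{\log P}\to d_k
$$

and the error probability, averaged over messages, noise, and taps, tends to zero. The length $T$ may depend arbitrarily on $P$. The sum-DoF $d_\Sigma$ is the supremum of $\sum_kd_k$.

A scheme is *linear* if each user signals in a fixed subspace and, for almost every channel, each BS can recover its symbols from its noiseless output. Its DoF is the total dimension of these subspaces divided by $T$.

## III. Blind Interference Management Using Common Bursts

We first show on an example where the gain over [1] comes from.

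**Example 1 (Two users per cell):** Let $L=3$ and $L_{k,k}=6$, and consider slots $0,\dots,6$. In every cell, the first user sends symbols in slots 0 and 1, and the second user sends one in slot 0. ICI reaches only slots $0,\dots,3$. In slots 4, 5, and 6, a BS sees its three symbols through

$$
\begin{bmatrix}h_1[4]&h_1[3]&h_2[4]\\ h_1[5]&h_1[4]&h_2[5]\\0&h_1[5]&0\end{bmatrix},
$$

where $h_u[\ell]$ are its desired taps. This matrix is invertible almost surely. Hence $3K/7$ DoF are achievable, compared with $K/3$ in [1].

**Remark 1 (Burst lengths are integers):** A common burst of $m$ slots creates $m+L-1$ dimensions of ICI and can deliver $\min\{Um,L_{\rm D}-L\}$ symbols per cell. In Example 1, the fractional value $m=3/2$ would give $6K/13$. The converse below shows that no code attains this in a large network.

## IV. Main Result

Define integers $\Delta_k,M_k,\rho_k$ by

$$
\Delta_k=(L_{k,k}-L)^+=U_kM_k+\rho_k,\qquad 0\le\rho_k<U_k .
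$$

Let

$$
\Phi_k(a,b)=\min\{U_ka,\ \Delta_kb,\ \rho_ka+(U_k-\rho_k)M_kb\}.\tag{1}
$$

The function $x\mapsto\Phi_k(x,1)$ linearly interpolates the values of $\min\{U_km,\Delta_k\}$ at consecutive integers $m$. Put

$$
D^*=\max_{\substack{a\ge b\ge0\\ a+(L-1)b\le1}}\ \sum_{k=1}^K\min\{1-a-(L-1)b,\ \Phi_k(a,b)\}.\tag{2}
$$

**Theorem 1.** *Let $\Lambda=\max\{L_{\rm D}-L,1\}$ and $C=16\Lambda(L+1)^{2\Lambda+1}$. For all $K$, $U_k$, and $L_{k,k}$,*

$$
\max\{D^*,1\}\ \le\ d_\Sigma\ \le\ D^*+Ce^{-D^*/(2C)} .
$$

*Proof:* One active user achieves one DoF. We show next that $D^*$ is achievable, and then prove the upper bound.

**Block transmission strategy:** The following lemma packs bursts without wasting dimensions.

**Lemma 1.** *If subspaces $\mathcal E_j\subseteq\mathcal P_\nu$ have total dimension at most $n-\nu$, then there are $f_j\in\mathcal P_n$ for which $(e_j)\mapsto\sum_jf_je_j$ is injective on $\bigoplus_j\mathcal E_j$.*

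*Proof:* Fix $n$ distinct complex points. Assign to each $j$ in turn $\dim\mathcal E_j$ unused points on which evaluation is injective on $\mathcal E_j$. This is possible because at least $\nu$ points are always unused. Let $f_j$ equal one on the points assigned to $j$ and zero on the other points. The values of $\sum_jf_je_j$ then determine every $e_j$. ∎

By continuity, it suffices to treat rational $a\ge b>0$ with $w=a+(L-1)b<1$. Take a large $n$ for which $na$ and $nb$ are integers. Choose $nb$ burst lengths $m_j\in\{\lfloor a/b\rfloor,\lfloor a/b\rfloor+1\}$ with sum $na$, and put $\nu=\lfloor a/b\rfloor+\max\{L_{\rm D},L\}$. User $(k,u)$ sends

$$
x_{k,u}=\sum_jf_js_{k,u,j},\qquad s_{k,u,j}\in\mathcal P_{m_j},
$$

with sequences $f_j\in\mathcal P_n$ common to the whole network. All ICI lies in the fixed space $\sum_jf_j\mathcal P_{m_j+L-1}$.

**Decodability:** Modulo $\mathcal P_{m+L-1}$, the polynomials $z^\ell h^k_{k,u}$ with $0\le\ell<m$ span $\min\{U_km,\Delta_k\}$ dimensions for almost every channel. For $\Delta_k\ge1$, this follows because the choice $h^k_{k,u}=z^{L-1+\min\{um,\Delta_k\}}$ attains that rank. The ranks sum over the bursts to $n\Phi_k(a,b)$.

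Cell $k$ can therefore select

$$
\min\{n\Phi_k(a,b),\ n(1-w)-\nu\}
$$

symbol positions whose responses, within each burst $j$, are almost surely independent modulo $\mathcal P_{m_j+L-1}$. It sets all other symbols to zero.

Let $\mathcal E_j$ be spanned by $\mathcal P_{m_j+L-1}$ and the selected responses in burst $j$. These spaces have total dimension at most $n-\nu$. By Lemma 1, some maximal minor of the map $(e_j)\mapsto\sum_jf_je_j$ is a nonzero polynomial in $(f_j)$ and $\mathbf h_k^k$. Thus one choice of $(f_j)$ works for every $k$ and almost every channel.

Each BS projects out the ICI space and inverts the remaining map. Constellations with $P^{1-o(1)}$ points and growing minimum distance give vanishing error probability. The block length is $T=n+\nu$, so letting $n\to\infty$ achieves (2).

**Entropy notation:** Fix a sequence of codes achieving $(d_k)$. A *signal* is a finite sum $\sum_j\mathbf q_j^\top\mathbf x^{(j)}$, where the $\mathbf x^{(j)}$ are cell inputs or independent copies of them. The number and degrees of the filters $\mathbf q_j$ are bounded as $P\to\infty$. Their coefficients are independent of the inputs and have second moments at most $P^{o(1)}$. Independence of signals always means independence given the filters.

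For signals $A_1,\dots,A_n$, round each sample to the nearest Gaussian integer, take the joint entropy given all filters, and divide by $T\log P$. Denote the limit by $H(A_1,\dots,A_n)$. All limits are taken along one fixed free ultrafilter, so they exist and obey Shannon's inequalities. Conditional entropy and mutual information $I$ are defined from $H$. We use two elementary facts.

- A rounded vector with $n$ samples and mean energy $E$ has entropy at most $n\log(1+E/n)+O(n)$. Hence $H(A)\le1$ for $A\in\mathcal P_T$. Also, the normalized entropy, as a function of the filters, is bounded in mean square. Changing the law of the filters by $o(1)$ in total variation therefore does not change $H$.
- Let $c_j$ be polynomials of bounded degree with coefficients of size at most $P^{o(1)}$. The rounded $A_j$ determine each sample of $\sum_jc_jA_j$ to within $P^{o(1)}$. Hence $H(\sum_jc_jA_j\mid A_1,\dots,A_n)=0$.

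Delays and sign changes preserve $H$. For independent signals $A$ and $N$, define

$$
J(A|N)=I(A;A+N)=H(A+N)-H(N)\ge0 .
$$

The next lemma collects standard sumset inequalities [10]–[12] in the form we need.

**Lemma 2.** *Let the pair $(A,B)$ and the signals $N,N'$ be mutually independent. Then:*

(a) $J(A+B|N+N')\le J(A|N)+J(B|N')$.

(b) $J(A+B|N)\le J(A|N)+J(B|N')+J(N'|N)$.

(c) $H(A-B)\le H(N)+J(A|N)+J(B|N)$.

(d) *If $A$ and $B$ are also independent, then* $J(A|N)\le J(A+B|N)\le J(A|N)+J(B|N)$.

*Proof:* The left side of (a) is at most $I(A,B;A+N,B+N')$, which is at most the right side. Taking $B=0$ shows that adding independent noise cannot increase $J$.

For (b), use $H(A+B+N)\le H(A+B+N+N')$ and then (a). For (c), note that

$$
H(A+N)+H(B+N)\ge H(A-B,B+N)\ge H(A-B)+H(N).
$$

For (d), write $J(A+B|N)=J(A|N)+J(B|A+N)$ and use (a). ∎

**Choice of the channel law:** Give each BS all the taps and let it decode optimally. Its conditional error probability depends only on its incoming links. After passing to a subsequence, this probability tends to zero for almost every channel.

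By Fubini's theorem, we may fix desired links $\mathbf h_k=\mathbf h_k^k$ for which this holds for almost all interfering taps. We also choose them outside the null set in Lemma 5 below. By dominated convergence, the average error still vanishes if the interfering taps are independent $\mathcal{CN}(0,\omega^2)$, for any fixed $\omega$. It therefore vanishes if $\omega\to\infty$ slowly enough, and we make such a choice with $\omega\le\log P$.

Draw $\mathbf g_i\in\mathcal P_L^{U_i}$ from this Gaussian law, and write

$$
W_S=\sum_{i\in S}\mathbf g_i^\top\mathbf x_i,\qquad W_{-k}=W_{\mathcal K\setminus\{k\}} .
$$

The noisy output differs from the rounded noiseless output by $Z_k$ plus a term with bounded samples. It thus carries only $O(T)$ more bits about the messages. Fano's inequality, applied to each BS separately, gives

$$
d_k\le J(\mathbf h_k^\top\mathbf x_k|W_{-k})\le1-H(W_{-k}).\tag{3}
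$$

**Absorption of short filters:** Let $S,S'$ be disjoint random subsets of $\mathcal K$ with the same law, to be specified later. Each cell belongs to $S$ with probability at most $1/2$. Define

$$
w=\mathbb E\,H(W_S),\qquad \epsilon_i=\mathbb E\big[H(W_{S\cup\{i\}})-H(W_{S\setminus\{i\}})\big].
$$

A *mixture* is a formal sum $N=\sum_j\mathbf q_j^\top\mathbf x^{(j)}$ over mutually independent inputs or copies, with deterministic filters that stay bounded as $P\to\infty$. Its *degree* is the largest degree of its filters. Its *weight* is $\|N\|=\sum_j\epsilon_{i_j}$, where $\mathbf x^{(j)}$ has the law of $\mathbf x_{i_j}$.

**Lemma 3.** *A mixture $N$ of degree less than $L$ satisfies $H(N)\le w+2\|N\|$. If it is independent of $W_{-k}$, then $J(N|W_{-k})\le4\|N\|$.*

*Proof:* We may assume that $N$ consists of fresh copies. Draw independent filters $\mathbf r_j$ with the law of $\mathbf g_{i_j}$, and write $N=A-B$ with

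$$
A=\sum_j(\mathbf r_j+\mathbf q_j)^\top\mathbf x^{(j)},\qquad B=\sum_j\mathbf r_j^\top\mathbf x^{(j)} .
$$

Since $\omega\to\infty$, the laws of $\mathbf r_j+\mathbf q_j$ and $\pm\mathbf r_j$ differ by $o(1)$ in total variation. By Lemma 2(a),(d), each of $\mathbb EJ(A|W_S)$ and $\mathbb EJ(\pm B|W_S)$ is at most $\|N\|$. Lemma 2(c) gives the first claim.

Lemma 2(a) also gives

$$
J(N|W_{-k})\le J(A|W_{S\setminus\{k\}})+J(-B|W_{S'\setminus\{k\}}).\tag{4}
$$

We will use two laws for $S$. In the first, cells belong to $S$ independently. Then $S\setminus\{k\}$ has the law of $S$ conditioned on $k\notin S$, an event of probability at least $1/2$. Each term in (4) thus has mean at most $2\|N\|$.

In the second, $(S,S')$ is a uniform pair of disjoint sets of a fixed size $s\le(K-1)/2$. Average (4) over the pairs that avoid $k$. Each set again has the law of $S$ conditioned on $k\notin S$, and the same bound follows. The lemma is asserted only for these two laws. ∎

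**The cost of one more tap:** A term at delay $L$ is not covered by Lemma 3. We hide it behind a mixture of smaller degree.

**Lemma 4.** *Let $Y$ and $Q$ be independent mixtures of degrees at most $m\le L-1$ and zero, respectively. Put $n=L-m$. There is a mixture $N$ of fresh copies, of degree less than $L$ and weight $n(\|Y\|+\|Q\|)$, such that*

$$
nJ(z^LQ|N)\le H(N),\qquad (n-1)J(z^LQ|N)\le H(N)-H(Y).
$$

*Proof:* Let $V_0,V_1,\dots$ be independent copies of $Y+z^mQ$, and put $f(j)=H(\sum_{i<j}z^iV_i)$. The increments

$$
f(j+1)-f(j)=J\Big(z^jV_j\Big|\sum_{i<j}z^iV_i\Big)
$$

are nonincreasing: remove $V_0$ from the noise and undo one delay.

Take $N=\sum_{i<n}z^iV_i$. Since $z^nV_n$ has a copy of $z^LQ$ as an independent summand, Lemma 2(d) gives $J(z^LQ|N)\le f(n+1)-f(n)$. Both claims follow from $f(0)=0$ and $f(1)\ge H(Y)$. ∎

Set $\theta=(L+1)^2$ and $\kappa=7\theta^\Lambda$. Call $(b_0,\eta)\in\mathbb R\times[0,\infty)$ *feasible* if every degree-zero mixture $Q$ has a *mask* $N_Q$, meaning a mixture of fresh copies of degree less than $L$ with

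$$
\|N_Q\|\le(\theta-1)(\|Q\|+\eta),\qquad J(z^LQ|N_Q)\le b_0+\theta(\|Q\|+\eta).\tag{5}
$$

Define two numbers, common to all cells, by

$$
b=\inf_{(b_0,\eta)\text{ feasible}}(b_0+\kappa\eta),\qquad a=w-(L-1)b .\tag{6}
$$

Taking $Q=0$ in (5) shows that $b\ge0$. Lemmas 3 and 4 with $Y=0$ and $m=0$ show that $(w/L,0)$ is feasible. Hence $a\ge b\ge0$.

If $Y$ has degree at most $m\le L-2$, the same lemmas show that

$$
\left(\frac{w-H(Y)}{L-1-m},\ \|Y\|\right)
$$

is feasible. Therefore

$$
H(Y)\le a+mb+\kappa L\|Y\|\qquad(\deg Y\le m\le L-1),\tag{7}
$$

where the case $m=L-1$ is Lemma 3.

**Bound for one cell:** The following lemma accounts for the integer effect in Remark 1.

**Lemma 5.** *Let $\Delta=UM+\rho$ with $M\ge1$ and $1\le\rho<U$. For almost every $\mathbf h\in\mathcal P_{L+\Delta}^U$, there are polynomial vectors $\mathbf q_1,\dots,\mathbf q_\rho$ with $\sum_j\deg\mathbf q_j\le(U-\rho)M$ and Laurent polynomials $c_j$ such that*

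$$
\mathbf h-\sum_jc_j\mathbf q_j\ \text{ contains only powers }z^\ell\text{ with }\ell<L.\tag{8}
$$

*Proof:* See Appendix A. ∎

**Lemma 6.** *For every $k$, $d_k\le\Phi_k(a,b)+\tfrac C2\epsilon_k$.*

*Proof:* If $\Delta_k=0$, use (3) and Lemma 3. Otherwise, write $\mathbf x=\mathbf x_k$ and $\mathbf h=\mathbf h_k$, and fix a feasible pair $(b_0,\eta)$.

A mixture $\xi$ of degree $m\ge L$ equals $z^mQ$ plus terms of lower degree, where $Q$ has degree zero. A *reduction step* records $F=z^LQ+N_Q$ and replaces $\xi$ by $\xi-z^{m-L}F$. After $m-L+1$ steps, a *remainder* of degree less than $L$ is left. A mixture of degree less than $L$ is its own remainder. We use this procedure in two ways.

1. Reduce $\mathbf h^\top\mathbf x$, and do not record the remainder.
2. Given at most $\Lambda$ vectors $\mathbf q_j$ of total degree at most $\Lambda$ that satisfy (8), reduce each $\mathbf q_j^\top\mathbf x$ and record its remainder as well.

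In both cases, the recorded mixtures $F_1,\dots,F_n$ have degree at most $L$. There are Laurent polynomials $e_j$ such that the filters of $\mathbf h^\top\mathbf x-\sum_je_jF_j$ contain only powers below $L$. This remains true if we delete all negative powers from the $e_j$, because $\deg F_j\le L$. After this deletion,

$$
\sum_je_jF_j=(\mathbf h-\mathbf q_0)^\top\mathbf x+N,
$$

where $\mathbf q_0\in\mathcal P_L^{U_k}$ and $N$ is a mixture of fresh copies of degree less than $L$. If no step was taken, then $N=0$. By (3), Lemma 2(b) with $N'=N$, and Lemma 3,

$$
d_k\le4\epsilon_k+4\|N\|+I(\mathbf x;F_1,\dots,F_n).\tag{9}
$$

Expand the last term by the chain rule. A remainder $F_j$ contributes at most $H(F_j)$. A reduction step contributes at most $H(F_j)-H(N_Q)=J(z^LQ|N_Q)$, since $N_Q$ is independent of $Q$, $\mathbf x$, and all earlier records jointly.

There are at most $\Lambda$ steps. Consider $\eta$ plus the total weight of all inputs and copies used so far. By (5), each step multiplies this quantity by at most $\theta$, so it never exceeds $\mu=\theta^\Lambda(\epsilon_k+\eta)$. The costs in (9) are as follows.

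- Each step costs at most $b_0+\mu$.
- A remainder recorded after at least one step costs at most $w+2\mu$, by Lemma 3.
- The term $4\|N\|$ is at most $4\mu$, and is zero if there are no steps.
- A vector $\mathbf q_j$ that needs no step costs at most $a+b\deg\mathbf q_j+\kappa L\epsilon_k$, by (7).

Charge all multiples of $\mu$ to the steps. Each step then costs at most $b_0+7\mu=b_0+\kappa\eta+\kappa\epsilon_k$. Take the infimum in (6), and use $w=a+(L-1)b$ and $4+\kappa\Lambda(L+1)\le C/2$. The two procedures give

$$
d_k\le\Delta_kb+\tfrac C2\epsilon_k,\qquad d_k\le\sum_j(a+b\deg\mathbf q_j)+\tfrac C2\epsilon_k .\tag{10}
$$

If $U_k>\Delta_k$, then $\Phi_k(a,b)=\Delta_kb$ because $a\ge b$, and we are done. Otherwise, taking the $U_k$ unit vectors as the $\mathbf q_j$ gives the first term of (1). The third term equals $\Delta_kb$ if $\rho_k=0$, and follows from Lemma 5 and (10) if $\rho_k\ge1$. ∎

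**Sum-DoF calculation:** For $0\le\tau\le1/2$, independently place each cell in $S$ with probability $\tau$, in $S'$ with probability $\tau$, and otherwise in neither. Then $w=w(\tau)$ is a polynomial, and differentiation gives $w'(\tau)=\sum_k\epsilon_k$.

Let $v=H(W_{\mathcal K})$, so that $w\le v\le1$. Lemma 2(a) gives $v-H(W_{-k})\le\epsilon_k$. By (3) and Lemma 6,

$$
d_k\le\min\{1-v,\ \Phi_k(a,b)\}+\tfrac C2\epsilon_k .
$$

Put $u(\tau)=1-v+w(\tau)\in[0,1]$. If $u>0$, the pair $(a/u,b/u)$ is admissible in (2), and $1-w/u=(1-v)/u$. Homogeneity of $\Phi_k$ yields

$$
\sum_kd_k\le D^*u(\tau)+\tfrac C2u'(\tau),
$$

which also holds if $u=0$. Multiply by $e^{2D^*\tau/C}$ and integrate over $[0,1/2]$. For $D^*>0$, this gives

$$
\sum_kd_k\le\frac{D^*}{1-e^{-D^*/C}}\le D^*+Ce^{-D^*/(2C)},
$$

where we used $x/(e^x-1)\le e^{-x/2}$. For $D^*=0$, it gives $\sum_kd_k\le C$. This proves Theorem 1. ∎

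Call the network *symmetric* if $U_k=U$ and $L_{k,k}=L_{\rm D}>L$ for all $k$. In this case write $\Delta=L_{\rm D}-L=UM+\rho$ with $0\le\rho<U$, and $\beta=L_{\rm D}/L$.

**Corollary 1 (Symmetric ISI condition).** *In a symmetric network,*

$$
D^*=K\max_{m\in\{1,2,\dots\}}\frac{\min\{Um,\Delta\}}{\min\{Um,\Delta\}+m+L-1},
$$

*and $d_\Sigma-D^*$ tends to zero exponentially in $K$. In particular, $D^*=(1-1/\beta)K$ whenever $U\ge\Delta$.*

*Proof:* For a fixed ratio $x=a/b$, the best value per cell in (2) is $\Phi(x,1)/(\Phi(x,1)+x+L-1)$. Between consecutive integers this is a ratio of affine functions, so it is monotone. Its maximum is thus attained at an integer. Now apply Theorem 1. ∎

**Remark 2 (Comparison with [1]):** Suppose $L_{\rm D}>L$. Put $M_k'=\max\{M_k,1\}$, $m=\max_kM_k'$, and $n=\max\{L_{\rm D}-L+m,L\}+L-1$. Theorem 1 of [1] achieves the larger of one and

$$
\frac1n\sum_k\min\{U_kM_k',\Delta_k\}.
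$$

The choice $(a,b)=(m/n,1/n)$ shows that $D^*$ is at least this sum. For a symmetric network with $L_{\rm D}=L+1$ and $L\ge2$, the sum is $K/(2L-1)$, whereas $D^*=K/(L+1)$. Our scheme also works when some interfering links are shorter than $L$, as allowed in [1].

The error term can be removed in the following cases.

**Theorem 2 (Exact sum-DoF).** *Consider a symmetric network.*

(a) *Let $U\ge\Delta$, $\beta\ge2$, and $K\ge3$. If $\beta$ is an integer or $(K-2)(\beta-2)\ge7$, then $d_\Sigma=(1-1/\beta)K$.*

(b) *If $(U-\rho)M>\rho(L-1)$, then $d_\Sigma=D^*$ for all $K$ above a threshold depending only on $L_{\rm D}$. This includes every $U$ dividing $\Delta$, and in particular $U=1$.*

(c) *If $K=2$, $U\ge L_{\rm D}$, and $\beta$ is an integer, then $d_\Sigma=2\beta/(\beta+1)$.*

*Among linear schemes, the value in (a) is optimal for all $\beta\ge2$ and $K\ge3$, and the value in (c) is optimal for all $\beta>1$.*

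*Proof:* Let $\bar d$ be the average of the $d_k$, and let $G_s$ be the average of $H(W_S)$ over $|S|=s$. By Lemma 2(a), $G_s$ is nondecreasing and concave in $s$. Since $\bar d\le1-G_{K-1}$ by (3), for $\gamma>0$ we have

$$
\bar d\le\gamma G_{K-1}\quad\Longrightarrow\quad\bar d\le\frac{\gamma}{1+\gamma}.\tag{11}
$$

**Integer ratios:** For (a) and (c), take all taps, including the desired ones, to be independent $\mathcal{CN}(0,1)$. The error probability still vanishes, so (3) holds.

Let $A[i,j)$ be the part of $\mathbf h_k^\top\mathbf x_k$ due to the delays $i\le\ell<j$. Its entropy depends only on $k$ and $j-i$; call it $\psi_k(j-i)$. The function $\psi_k$ is subadditive, and its average $\psi$ over $k$ satisfies $\psi(L)=G_1$. Lemma 2(a) with $N'=0$ gives

$$
d_k\le J(A[0,L+j)|W_{-k})+\psi_k(\Delta-j),\qquad0\le j\le\Delta.\tag{12}
$$

For $K\ge3$, put $\delta=(G_{K-1}-G_1)/(K-2)$. Concavity gives $G_K-G_{K-1}\le\delta$. If $\beta\ge2$ is an integer, then $\psi(\Delta)\le(\beta-1)G_1$. Averaging (12) with $j=0$ gives

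$$
\bar d\le\delta+(\beta-1)G_1\le(\beta-1)G_{K-1}.
$$

By (11) and Corollary 1, this proves (a) for integer $\beta$.

For $K=2$, we have $\bar d\le\psi(L_{\rm D})\le\beta G_1$, so (11) gives the upper bound in (c).

For achievability in (c), give each cell its own sequences $f_j$, equally many per cell. On each of them, let $L_{\rm D}$ users of that cell send one symbol each. At a given BS, apply Lemma 1 with $\mathcal E_j=\mathcal P_{L_{\rm D}}$ for its own sequences and $\mathcal E_j=\mathcal P_L$ for the others. The desired filters of these users almost surely form a basis of $\mathcal P_{L_{\rm D}}$. For any $K$ and $\beta>1$, this achieves the sum-DoF

$$
\frac{KL_{\rm D}}{L_{\rm D}+(K-1)L}=\frac{K\beta}{\beta+K-1}.\tag{13}
$$

**Non-integer ratios:** Let $\mathbf q$ have independent $\mathcal{CN}(0,1)$ taps on a subset of the delays $0,\dots,L-1$, and zeros elsewhere. We claim that

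$$
\frac1K\sum_kJ(\mathbf q^\top\mathbf x_k|W_{-k})\le2\delta.\tag{14}
$$

Let $\mathbf r$ have independent $\mathcal{CN}(0,1)$ taps on the remaining delays below $L$. The two filters $e^{\pm\mathrm i\pi/3}\mathbf q\pm\mathbf r$ sum to $\mathbf q$, and each has the law of an interfering link. Split the other $K-1$ cells uniformly into sets of sizes $s$ and $K-1-s$. Lemma 2(a) bounds the left side of (14) by

$$
(G_{s+1}-G_s)+(G_{K-s}-G_{K-1-s}).
$$

Averaging over $1\le s\le K-2$ proves (14).

Now fix $1\le j\le L$. Write $W=W_{-k}$ and $B'=A[L,L+j)$, and let $B$ be an independent copy of $A[j,L)$. Lemma 2(b),(d) give

$$
\begin{aligned}
J(A[0,L+j)|W)&\le J(A[0,L)|W)+J(B|W)+H(B+B')-\psi_k(L-j),\\
H(B+B')&\le H(W)+J(z^{-j}B|W)+J(z^{-j}B'|W).
\end{aligned}
$$

Bound (14) applies to each of $B$, $z^{-j}B$, and $z^{-j}B'$. Hence (12) yields

$$
\bar d\le7\delta+G_{K-1}+\psi(\Delta-j)-\psi(L-j).
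$$

Subadditivity gives

$$
\psi(\Delta-j)\le\Big\lfloor\frac{\Delta-j}L\Big\rfloor G_1+\psi\big((\Delta-j)\bmod L\big).
$$

As $j$ runs from 1 to $L$, both $(\Delta-j)\bmod L$ and $L-j$ run through $0,\dots,L-1$, and the floors average to $\beta-2$. Averaging over $j$, we obtain

$$
\bar d\le7\delta+G_{K-1}+(\beta-2)G_1=(\beta-1)G_{K-1}+\big(7-(K-2)(\beta-2)\big)\delta .
$$

By (11), this completes (a).

**Few users per cell:** For (b), return to the channel law of Theorem 1. Put $\gamma=UM/(M+L-1)$. The hypothesis implies $M\ge1$ and $\rho<\gamma\le U$. By Corollary 1, $K\gamma/(1+\gamma)\le D^*$, so it suffices to prove $\bar d\le\gamma G_{K-1}$.

Since $d_i\le H(\mathbf x_i)$, each cell $i$ has a user whose input $X_i$ satisfies $H(X_i)\ge d_i/U$. Fix a set $S_0$ of $L$ cells, and let $g_i\in\mathcal P_L$, $i\in S_0$, be the interfering filters of these users. With probability $1-o(1)$, their $L\times L$ coefficient matrix has norm at most $\omega^2$ and inverse of norm at most one. Removing independent summands does not increase entropy, and entropy is nonnegative. We can therefore fix such a realization for each $P$ so that

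$$
H\Big(\sum_{i\in S_0}g_iX_i\Big)\le H(W_{S_0}).\tag{15}
$$

If $L=1$, this already gives $\bar d\le UG_1\le\gamma G_{K-1}$. Assume $L\ge2$.

Let $(S,S')$ be a uniform pair of disjoint sets of size $s=\lfloor(K-1)/2\rfloor>L$. Then $w=G_s$. With $\sigma=G_s-G_L$, the average of the $\epsilon_k$ satisfies

$$
\bar\epsilon\le G_s-G_{s-1}\le\frac{\sigma}{s-L}.
$$

We claim that the following pair is feasible:

$$
b_0=\frac1{L-1}\left(\frac{Lw+H(W_{S_0})}{L+1}-\frac1{LU}\sum_{i\in S_0}d_i\right),\qquad\eta=\sum_{i\in S_0}\epsilon_i .
$$

Given $Q$, put $\mu=\|Q\|+\eta$. Let $X_*$ have the largest entropy among the $X_i$, $i\in S_0$. Lemma 4 with $m=0$ and $Y$ a copy of $X_*$ gives a mixture $N_0$ of weight at most $L\mu$ with

$$
(L-1)J(z^LQ|N_0)\le H(N_0)-H(X_*).
$$

Expand its filters in the basis $(g_i)$, so that $N_0=\sum_ig_iQ_i$ with degree-zero mixtures $Q_i$. Put $Y_i=Q_i+X_i$. Lemma 2(a), data processing, and (15) give

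$$
H(N_0)\le H(W_{S_0})+\sum_{i\in S_0}\big(H(Y_i)-H(X_i)\big).
$$

Lemmas 3 and 4, applied to each $Y_i$, give mixtures $N_i$ of weight at most $L(L+1)\mu$ with

$$
(L-1)J(z^LQ|N_i)\le w-H(Y_i)+2L(L+1)\mu .
$$

Adding these inequalities cancels $H(N_0)$ and every $H(Y_i)$. One of the $L+1$ mixtures therefore has $J\le b_0+2L^2\mu/(L-1)\le b_0+\theta\mu$. This proves the claim.

Insert this pair in (6) and average over $S_0$. Together with Lemma 6, we get

$$
\bar d\le Ua-\frac{U\sigma}{L+1}+O(\bar\epsilon),\qquad\bar d\le\rho a+(U-\rho)Mb+O(\bar\epsilon).
$$

The implied constants depend only on $L_{\rm D}$, since $U\le\Delta$. Combine the two bounds with weights $\lambda=(\gamma-\rho)/(U-\rho)\in(0,1]$ and $1-\lambda$. Because $(U-\gamma)M=\gamma(L-1)$, the result is

$$
\bar d\le\gamma w-\frac{\lambda U\sigma}{L+1}+O\Big(\frac{\sigma}{s-L}\Big).
$$

For large $K$, the right side is at most $\gamma w\le\gamma G_{K-1}$. This proves (b). The statement on linear schemes is proved in Appendix B. ∎

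## V. Discussions

### A. Small Networks

The identity $d_\Sigma=\max\{D^*,1\}$ is false in general. For $K\ge2$ and $U\ge L_{\rm D}>L$, the value (13) exceeds both one and $D^*$ whenever $(K-2)(\beta-1)<1$. Some error term in Theorem 1 is therefore necessary, and the condition $K\ge3$ in Theorem 2(a) cannot be dropped.

We do not know whether $d_\Sigma=D^*$ for all sufficiently large symmetric networks outside the cases of Theorem 2. The constant $C$ is exponential in $L_{\rm D}-L$, so the general upper bound is informative only for large networks.

### B. Scope of the Converse

The upper bound of Theorem 1 fixes the desired links at the outset and does not use independence of users within a cell. It thus remains valid if the users of each cell cooperate and know all desired links, and each BS knows the whole channel. It does use the common length of the interfering links, and it assumes one channel realization per codeword.

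## VI. Conclusion

We improved the achievable sum-DoF of [1] for the multi-cell MAC with ISI and no CSIT. For a common interfering-link length, no code exceeds the new value by more than an amount exponentially small in that value. This determines the limiting DoF per cell of every symmetric network. It also leads to the exact sum-DoF of large networks in the many-user regime of [1] and for the interference channel with ISI. Exact results for all small networks, and a converse for unequal interfering lengths, remain open.

## Appendix A: Proof of Lemma 5

Put $\zeta=1/z$ and $\tilde{\mathbf h}(\zeta)=\zeta^{L+\Delta-1}\mathbf h(1/\zeta)$. On polynomial vectors $\mathbf p(\zeta)$ of degree less than $M$, the map

$$
\mathbf p\mapsto\tilde{\mathbf h}^\top\mathbf p\bmod\zeta^{UM}
$$

is bijective when $\tilde h_u=\zeta^{(u-1)M}$. It is therefore bijective for almost every $\mathbf h$. Fix such an $\mathbf h$.

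The vectors of degree at most $M$ satisfying $\tilde{\mathbf h}^\top\mathbf p\equiv0\pmod{\zeta^\Delta}$ form a space of dimension at least $U(M+1)-\Delta=U-\rho$. Let the columns of $\mathbf B(\zeta)$ be $U-\rho$ independent vectors of this space.

The matrix $\mathbf B(0)$ has full column rank. Otherwise, a nonzero combination of the columns would equal $\zeta\mathbf p$ with $\deg\mathbf p<M$ and $\tilde{\mathbf h}^\top\mathbf p\equiv0\pmod{\zeta^{\Delta-1}}$. This contradicts bijectivity, because $\Delta-1\ge UM$.

The polynomial vectors $\tilde{\mathbf q}$ with $\tilde{\mathbf q}^\top\mathbf B=0$ thus form a free $\mathbb C[\zeta]$-module of rank $\rho$. Following [13], choose a basis $\tilde{\mathbf q}_j$ whose degrees $\delta_j$ have the least sum. Its leading coefficient vectors are independent, since a dependence would allow one degree to be lowered.

For large $n$, the elements of degree less than $n$ therefore form a space of dimension $\sum_j(n-\delta_j)$. Counting unknowns and equations shows that this dimension is at least $Un-(U-\rho)(n+M)$. Hence $\sum_j\delta_j\le(U-\rho)M$.

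Write $\tilde{\mathbf h}^\top\mathbf B=\zeta^\Delta\mathbf r^\top$. Since $\mathbf B(0)$ has full column rank, there is a vector $\mathbf s$ of formal power series with $\mathbf s^\top\mathbf B=\mathbf r^\top$. Then $\tilde{\mathbf h}-\zeta^\Delta\mathbf s$ lies in the left kernel of $\mathbf B$ over the field of formal Laurent series. It thus equals $\sum_j\tilde c_j\tilde{\mathbf q}_j$ for some Laurent series $\tilde c_j$.

Delete from each $\tilde c_j$ all terms of order at least $\Delta$. Then $\tilde{\mathbf h}-\sum_j\tilde c_j\tilde{\mathbf q}_j$ contains only powers $\zeta^\ell$ with $\ell\ge\Delta$. Setting

$$
\mathbf q_j=z^{\delta_j}\tilde{\mathbf q}_j(1/z),\qquad c_j=z^{L+\Delta-1-\delta_j}\tilde c_j(1/z)
$$

gives (8). ∎

## Appendix B: Linear Schemes in Theorem 2

For a linear scheme, replace $H$ by the generic rank of the map from symbols to the signal, divided by $T$. Inequalities (3) and (12), and the concavity of $G_s$, hold for ranks. The proof for integer ratios used integrality only to obtain $\psi(n)\le(n/L)\psi(L)$ for $n\ge L$. It therefore suffices to show that $\psi_k(\ell)/\ell$ is nonincreasing.

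Write a filter vector of length $\ell+1$ in the Lagrange basis as

$$
\sum_{i=0}^\ell\mathbf t_i\prod_{\substack{0\le j\le\ell\\ j\ne i}}(z-j).
$$

The corresponding matrix is $\sum_i\mathbf A_i$, where $\mathbf A_i$ is linear in $\mathbf t_i$. Take a nonzero minor of order $r=T\psi_k(\ell+1)$ and one of its monomials. For some $i$, this monomial has degree $r_i\le r/(\ell+1)$ in $\mathbf t_i$.

The part of the minor of degree $r_i$ in $\mathbf t_i$ is a sum of determinants, each with $r-r_i$ columns from $\sum_{j\ne i}\mathbf A_j$. That matrix consequently has rank at least $r\ell/(\ell+1)$. Its filters are $(z-i)$ times arbitrary filters of length $\ell$, so its generic rank is $T\psi_k(\ell)$. Hence $\psi_k(\ell)/\ell\ge\psi_k(\ell+1)/(\ell+1)$. ∎

## References

[1] Y.-S. Jeon, N. Lee, and R. Tandon, "Degrees of freedom and achievable rate of wide-band multi-cell multiple access channels with no CSIT," arXiv:1704.02732, 2017.

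[2] V. R. Cadambe and S. A. Jafar, "Interference alignment and degrees of freedom of the $K$-user interference channel," *IEEE Trans. Inf. Theory*, vol. 54, no. 8, 2008.

[3] C. Suh and D. Tse, "Interference alignment for cellular networks," in *Proc. Allerton Conf.*, 2008.

[4] L. Grokop, D. N. C. Tse, and R. D. Yates, "Interference alignment for line-of-sight channels," *IEEE Trans. Inf. Theory*, vol. 57, no. 9, 2011.

[5] S. A. Jafar, "Blind interference alignment," *IEEE J. Sel. Topics Signal Process.*, vol. 6, no. 3, 2012.

[6] N. Lee, "Interference-free OFDM: Rethinking OFDM for interference networks with inter-symbol interference," arXiv:1609.02517, 2016.

[7] B. Lee, N. Lee, W. Shin, and H. V. Poor, "Blind interference alignment with ISI: A new look at OFDM for $K$-user interference channels," *IEEE Trans. Signal Process.*, 2020.

[8] A. G. Davoodi and S. A. Jafar, "Aligned image sets under channel uncertainty: Settling a conjecture by Lapidoth, Shamai and Wigger on the collapse of degrees of freedom under finite precision CSIT," arXiv:1403.1541, 2014.

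[9] A. G. Davoodi and S. A. Jafar, "Network coherence time matters: Aligned image sets and the degrees of freedom of interference networks with finite precision CSIT and perfect CSIR," arXiv:1705.02775, 2017.

[10] V. A. Kaimanovich and A. M. Vershik, "Random walks on discrete groups: Boundary and entropy," *Ann. Probab.*, vol. 11, 1983.

[11] I. Z. Ruzsa, "Sumsets and entropy," *Random Structures Algorithms*, vol. 34, 2009.

[12] T. Tao, "Sumset and inverse sumset theory for Shannon entropy," *Combin. Probab. Comput.*, vol. 19, 2010.

[13] G. D. Forney, Jr., "Minimal bases of rational vector spaces, with applications to multivariable linear systems," *SIAM J. Control*, vol. 13, 1975.

[14] R. Etkin and E. Ordentlich, "On the degrees-of-freedom of the $K$-user Gaussian interference channel," arXiv:0901.1695, 2009.

[15] Y. Wu, S. Shamai, and S. Verdú, "Information dimension and the degrees of freedom of the interference channel," *IEEE Trans. Inf. Theory*, vol. 61, 2015.

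[16] D. Stotz and H. Bölcskei, "Characterizing degrees of freedom through additive combinatorics," arXiv:1506.01866, 2015.
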